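\documentclass{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\AH}{AH}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
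\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bc}{\mathbf c}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}
\title[On the order of relative elements]{On the order of the relative elements\\ attached to wildly ramified Galois-Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuang bounded the order of the relative element of Bley, Burns and Hahn for weakly ramified $p$-extensions of number fields in which $p$ is unramified. We determine this order exactly for every weakly ramified extension of odd degree. We then extend the element to a class of $p$-extensions that need not be weakly ramified, and compute it in terms of Galois-Gauss sums. We also prove an optimal annihilation theorem over the ring of integers of the base field.
\end{abstract}
\maketitle

\section{Introduction}
Let $L/K$ be a Galois extension of number fields of odd degree, with group $G$. Its inverse different has a square root $\cA_{L/K}$. Erez \cite{E2} proved that this ideal is $G$-projective precisely when $L/K$ is weakly ramified, that is, when all second ramification groups vanish.

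For tame extensions, the structure of $\cA_{L/K}$ is governed by Galois-Gauss sums twisted by the Adams operator $\psi_2$ (see \cite{E2,ET}). Special families of wild extensions were treated by Vinatier \cite{V} and by Pickett and Vinatier \cite{PV}.

Bley, Burns and Hahn \cite{BBH} encoded the comparison between $\cA_{L/K}$ and these sums in a torsion element $\fa_{L/K}$ of $K_0(\ZZ[G],\QQ[G])$. They defined a second element $\fc_{L/K}$ in terms of Frobenius elements, and made the following prediction.

\begin{conjecture}[{\cite[Conj. 10.7]{BBH}}]\label{conj}
If $L/K$ is weakly ramified, then $\fa_{L/K}=\fc_{L/K}$.
\end{conjecture}

They proved it when each wild place is absolutely unramified and has abelian decomposition group and cyclic inertia group. Our starting point is a bound that allows non-abelian decomposition groups. Write $n(L/K)$ for the largest order of a decomposition group at a wild place.

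\begin{thm}[{Kuang \cite[Th. 1.3]{K}}]\label{kuang}
Let $L/K$ be a weakly ramified $p$-extension, with $p$ odd and unramified in $K$. Then $n(L/K)/p$ annihilates $\fa_{L/K}$ and $\fc_{L/K}$.
\end{thm}

We improve this theorem in three directions. For each finite place $v$ of $K$ we fix a place $w$ of $L$ above it. We write $G_w\supseteq I_w\supseteq P_w$ for the decomposition, inertia and wild inertia groups, and $\sigma_w$ for a Frobenius element. For wild $v$, and a character $\chi$ afforded by $V_\chi$, we set
\[ t_v:=\mathop{\rm lcm}_{1\ne u\in P_w}|C_{G_w}(u)/P_w|,\qquad \bc_v(\chi):=\det(\sigma_w^{-1}\mid V_\chi^{I_w}).\]
In \S\ref{torsion} we define an explicit group $S_p(G)$ of virtual characters. For a $p$-group it consists of those of degree zero and trivial determinant. Our first result gives the exact order.

\begin{thm}\label{A}
Let $L/K$ be any weakly ramified Galois extension of odd degree.
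\begin{itemize}
\item[(i)] The order of $\fa_{L/K}$ is the least common multiple, over the primes $p$, of the orders of the groups $\bc_p(S_p(G))$. Here $\bc_p$ is the product of the $\bc_v$ over the wild places $v\mid p$.
\item[(ii)] For wild $v$, the local element $\fa_{L_w/K_v}$ has order exactly $t_v$. Hence ${\rm lcm}_v\,t_v$ annihilates $\fa_{L/K}$. Every wildly and weakly ramified local extension of odd degree is the completion at the only wild place of some $L/K$ that attains this bound.
\item[(iii)] Fix a $p$-group $G$. As $K$ and $L$ vary, the elements $\fa_{L/K}$ form the group generated by the classes of the functions $\chi\mapsto\det(\sigma\mid V_\chi^P)$, with $P\le G$ elementary abelian and $\sigma\in N_G(P)$. All of them occur with $p$ unramified in $K$.
\end{itemize}
\end{thm}

For a $p$-extension, $t_v$ is the residue degree. Thus $|G_w|/p$ in Theorem \ref{kuang} can be replaced by $|G_w|/|I_w|$, with no hypothesis on $K$. In general, $\fa_{L_w/K_v}$ vanishes at a wild place if and only if $G_w$ is $P_w$ or a Frobenius group with kernel $P_w$.

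One step of the proof is the equality in Conjecture \ref{conj} (Proposition \ref{ac}). Our other two results lie outside the scope of that conjecture.

The second result drops weak ramification. By \cite{BL}, each $L_w$ contains a free $\cO_{K_v}[G_w]$-lattice $\cL_w$ that is self-dual for the trace form. A choice $\cL$ of such lattices at the wild places gives an element $\fa(\cL)$, defined in \S\ref{elements}. We call $\cL_w$ a \emph{model} if $\lambda\cL_w\subseteq\cA_{L_w/K_v}$ for some $\lambda\in\cO_{K_v}$ such that $\lambda^4$ divides $p$. In the weakly ramified case $\cA_{L_w/K_v}$ is itself a model. We write $\tau'$ for the modified Galois-Gauss sum.

\begin{thm}\label{B}
Let $p$ be odd and let $L/K$ be any wildly ramified Galois $p$-extension.
\begin{itemize}
\item[(i)] For every choice of $\cL$, the integer $2n(L/K)/p$ annihilates $\fa(\cL)$.
\item[(ii)] Suppose that, at each place that is not weakly ramified, the $|G_w|^4$-th power of the different of $L_w/K_v$ divides $p$. Then models exist, and all choices of models give the same element $\fa_{L/K}:=\fa(\cL)$. It is the class of
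\[ z(\chi)=\prod_{v\text{ wild and weak}}\bc_v(\chi)\prod_{v\text{ not weak}}\tau'\bigl(K_v,(\chi-\psi_2\chi)|_{G_w}\bigr).\]
Its order is $|z(S_p(G))|$, which divides twice the largest exponent of a decomposition group at a wild place.
\item[(iii)] For every $p$ there are extensions as in (ii) with $\fa_{L/K}\ne\fc_{L/K}$. If $2$ is not a square modulo $p$, they can be chosen to attain the bounds in both (i) and (ii).
\end{itemize}
\end{thm}

By Tate \cite[\S3.2]{Ta}, every $p$-extension satisfies the hypothesis of (ii) after base change to a sufficiently high layer of the cyclotomic $\ZZ_p$-extension. We do not claim that the exponent $|G_w|^4$ is optimal, and outside this range we prove only (i).

The third result replaces $\ZZ[G]$ by $\cO_K[G]$. The resolvend map $r(a)=\sum_g g(a)g^{-1}$ defines
\[ \Delta_{L/K}:=[\cA_{L/K},r,\cO_K[G]]\in K_0(\cO_K[G],K^c[G]).\]
Here the role of the Gauss sums is played by Stickelberger terms, as in the tame theory of \cite{ABCK,Ts}. Let $\pi_v$ be a uniformiser of $K_v$ and $C_w$ a complement to $P_w$ in $I_w$, of order $e_v$. Let $\xi_w$ be the character by which $C_w$ acts on a uniformiser of $L_w^{P_w}$, modulo its square. Set $\langle\chi\rangle_v:=\sum_{|i|<e_v/2}i\,\langle\chi|_{C_w},\xi_w^i\rangle$, and write $\delta_v$ for the boundary map at $v$.

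\begin{thm}\label{C}
Let $L/K$ be weakly ramified of odd degree.
\begin{itemize}
\item[(i)] Let $m$ be a multiple of the exponent of $G^{\ab}$, and of each prime $p$ that lies below a wild place with $e_v=1$. Then
\[ m\cdot\Delta_{L/K}=\sum_v\delta_v\bigl(\chi\mapsto\pi_v^{\,m\langle\chi\rangle_v/e_v}\bigr).\]
\item[(ii)] If $L/K$ is a non-trivial $p$-extension unramified outside $p$, then the order of $\Delta_{L/K}$ is exactly the exponent of $G^{\ab}$.
\item[(iii)] If, in addition, $K$ is totally real, then the class of $\cA_{L/K}$ in $\Cl(\cO_K[G])$ has this same order, unless $p$ is unramified in $K$ and $L\subseteq K(\mu_{p^2})$. In that case the class is trivial.
\end{itemize}
\end{thm}

Theorems \ref{A} and \ref{C} rest on a formula for resolvents in terms of Artin-Hasse exponentials. It develops Pickett's use of Dwork's series \cite{P,PV}; other explicit generators are given in \cite{Gr,J,PT}. Theorem \ref{B} rests on a descent result for determinants of elements with small denominators (Proposition \ref{descent}).

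\section{Preliminaries}
\subsection{Notations}
We write $\Omega_k=\Gal(k^c/k)$ and fix embeddings $\QQ^c\to\QQ_p^c$. The valuation $\val$ of $\QQ_p^c$ has $\val(p)=1$, valuation ring $\ZZ_p^c$ and maximal ideal $\fm$. The valuation rings of the maximal unramified and tame extensions of $\QQ_p$ are $W$ and $\cO^t$. We write $W_q\subset W$ for the Witt ring of $\FF_q$, $\varphi$ for the absolute Frobenius and $[c]$ for the Teichm\"uller lift of $c$.

Let $R_\Gamma$ be the ring of virtual characters of a finite group $\Gamma$. We identify the unit group $\zeta(k^c[\Gamma])^\times$ of the centre with $\Hom(R_\Gamma,k^{c\times})$. Then $\zeta(k[\Gamma])^\times$ consists of the $\Omega_k$-equivariant functions, and the reduced norm becomes Fr\"ohlich's $\Det$. We write $z\sim z'$ if $z/z'\in\Det(\cO^t[\Gamma]^\times)$. This relation is preserved by push-forward along group homomorphisms. Galois groups act on group rings through the coefficients, and $x\mapsto\bar x$ inverts group elements.

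\subsection{Algebraic $K$-theory}
The boundary map $\delta:\zeta(\QQ_p[\Gamma])^\times\to K_0(\ZZ_p[\Gamma],\QQ_p[\Gamma])$ is surjective, with kernel $\Det(\ZZ_p[\Gamma]^\times)$. We use three further results.

(K1) \emph{Taylor's fixed point theorem} \cite[Chap. 8]{T}. An element of $\Det(\cO^t[\Gamma]^\times)$ that is equivariant over $W_q[1/p]$ lies in $\Det(W_q[\Gamma]^\times)$.

(K2) \emph{Wall's theorem} \cite{W}, \cite[Th. 7.3]{O}. If $\Gamma$ is a $p$-group, every torsion element of $\Det(W[\Gamma]^\times)$ is $\Det(\eta g)$ with $g\in\Gamma$ and $\eta$ a root of unity in $W$.

(K3) \emph{The integral logarithm} \cite[Th. 6.2 and 6.6]{O}, \cite[\S3]{CPT}. Let $\Gamma$ be a $p$-group, $p$ odd, and let $J$ be the augmentation ideal of $\ZZ_p[\Gamma]$. Let $B$ be $W_q$, or $\ZZ_p[[X_1,\dots,X_k]]$ with $\varphi(X_i)=X_i^p$. Let $\mathcal C$ be the set of conjugacy classes of $\Gamma$, and $\Psi$ the linear map on $B[\mathcal C]$ induced by $g\mapsto g^p$. For $x\in1+JB$, let $\ell(x)$ be the image of $\log x$ in the span of $\mathcal C$. Then
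\[ (1-p^{-1}\varphi\Psi)\ell(x)\in B[\mathcal C].\]
For $B=W_q$, every $\sum a_gg$ of augmentation zero with $\prod g^{\Tr_{W_q/\ZZ_p}a_g}=1$ in $\Gamma^{\ab}$ arises in this way.

\subsection{Galois-Gauss sums}
Let $E/F$ be a Galois extension of $p$-adic fields of odd degree, with group $\Gamma$, inertia group $I$ and Frobenius element $\sigma$. Reciprocity maps send uniformisers to Frobenius elements. We recall the following properties of $\tau(\chi)=\tau(F,\chi)$ from \cite[Chap. I, \S5 and Chap. III]{F}.

It is invariant under inflation and inductive in degree zero. If $\theta$ is linear and unramified, then $\tau(\theta)=\theta(\cD_F)^{-1}$, with $\cD_F$ the absolute different. If $\theta$ is linear of conductor $\mathfrak f\ne\cO_F$, then
\[ \tau(\theta)=\sum_{u\in(\cO_F/\mathfrak f)^\times}\theta(ug)\psi_F(ug),\]
where $g$ generates $(\mathfrak f\cD_F)^{-1}$ and $\psi_F=\psi_{\QQ_p}\circ\Tr$ is the standard additive character. In general $\tau(\chi)$ is a unit outside $p$, and $\tau(\chi)\tau(\bar\chi)=|\tau(\chi)|^2$ is the norm of the conductor. Finally, if $\omega\in\Omega_\QQ$ acts on $\mu_{p^\infty}$ as $u_\omega^{-1}\in\ZZ_p^\times$, then
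\begin{equation}\label{galois}
\omega\bigl(\tau(\omega^{-1}\chi)\bigr)=\tau(\chi)\,{\det}_\chi(u_\omega).
\end{equation}

The unramified characteristic $y(\chi)=\det(-\sigma\mid V_\chi^I)$ is inductive in all degrees. We set $\tau'=\tau/y$ and
\[ \bc(\chi):=y(\chi-\psi_2\chi)=\det(\sigma^{-1}\mid V_\chi^I),\qquad \fc_{E/F}:=\delta(\bc).\]
Since $|\Gamma|$ is odd, $\psi_2$ is a Galois conjugation and so commutes with induction.

\subsection{The relative elements}\label{elements}
Let $\cL=\cO_F[\Gamma]a$ be a full lattice in $E$. Put $(a|\chi)=\Det_\chi r(a)$ and $\cN(a|\chi)=\prod_\omega\Det_\chi(\omega r(a))$, with $\omega$ in a transversal of $\Omega_{\QQ_p}/\Omega_F$. Set
\[ A_a(\chi):=\cN(a|\chi)/\tau'(\psi_2\chi-\chi).\]
An element $\omega$ of $\Omega_{\QQ_p}$ multiplies the function $\cN(a|\cdot)$ by $\Det(\Ver\omega)$, where $\Ver:\Omega_{\QQ_p}\to\Gamma^{\ab}$ is induced by the transfer. By \eqref{galois} and class field theory, inertia therefore fixes $A_a$, and Frobenius multiplies it by $\Det(g)$ for some $g\in\Gamma$. A normal integral basis of an unramified extension gives $u\in W[\langle g\rangle]^\times$, of augmentation $1$, with $\varphi(u)=g^{-1}u$. Hence
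\begin{equation}\label{def}
A_a\sim z\quad\text{for some }z\in\zeta(\QQ_p[\Gamma])^\times.
\end{equation}
We set $\fa(\cL):=\delta(z)$, which is well defined by (K1). For two lattices one has $\fa(\cL)-\fa(\cL')=[\cL,{\rm id},\cL']$.

If $E/F$ is weakly ramified, then $\fa(\cA_{E/F})$ is the element $\fa_{E/F}$ of \cite{BBH}, by \cite[Prop. 7.1]{BBH} and the first part of the proof of \cite[Prop. 4.8]{K}. If $E/F$ is tame, then $\fa_{E/F}=\fc_{E/F}=0$ by \cite[Th. 8.1 and Rem. 7.5]{BBH}. Writing ${\rm i}_w$ for induction from $G_w$ to $G$, one has
\begin{equation}\label{decomp}
\fa_{L/K}=\sum_{v\text{ wild}}{\rm i}_w(\fa_{L_w/K_v}),\qquad \fc_{L/K}=\sum_{v\text{ wild}}{\rm i}_w(\fc_{L_w/K_v}),
\end{equation}
by \cite[Th. 7.6]{BBH} and by definition respectively. In Theorem \ref{B} we accordingly define $\fa(\cL):=\sum_{v\text{ wild}}{\rm i}_w(\fa(\cL_w))$.

\begin{remark}\label{realise}
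Let $G$ have odd order, and take finitely many $p$-adic fields $F_i$ and homomorphisms $\Omega_{F_i}\to G$. By weak approximation there is a number field $K$, with a real place, whose $p$-adic completions are the $F_i$. As $K$ has no non-trivial root of unity of odd order, Neukirch's theorem \cite{N} gives a surjection $\Omega_K\to G$ with prescribed restrictions at any finite set of places. We can thus realise the given homomorphisms by a $G$-extension that is tame outside $p$.
\end{remark}

\section{The torsion subgroup of $K_0(\ZZ_p[\Gamma],\QQ_p[\Gamma])$}\label{torsion}
In this section $p$ is odd. Consider a cyclic subgroup $Z\times Z_p$ of a finite group $\Gamma$, where $Z_p$ is its $p$-part. The restriction to it of $\chi\in R_\Gamma$ has the form $\sum_{\lambda\in\widehat Z}\lambda\otimes\chi_\lambda$. We define $S_p(\Gamma)$ to be the group of $\chi$ for which all $\chi_\lambda$, for all cyclic subgroups, have degree zero and trivial determinant.

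The next result is a dual form of the description of torsion determinants due to Wall and Oliver (compare \cite[Chap. 12]{O}).

\begin{prop}\label{order}
If $z\in\zeta(\QQ_p[\Gamma])^\times$ has finite order, then $\delta(z)$ has order $|z(S_p(\Gamma))|$.
\end{prop}
\begin{proof}
It suffices to show that $\delta(z)=0$ if and only if $z$ is trivial on $S_p(\Gamma)$.

Suppose that $\delta(z)=0$, and let $\chi\in S_p(\Gamma)$. Since $\chi$ vanishes on $p$-regular elements, $z(\chi)\equiv1$ modulo $\fm$. So $z(\chi)$ has $p$-power order. By Brauer's theorem, $M\chi=\sum_U\Ind_U^\Gamma(\xi_U\chi|_U)$ with $p\nmid M$ and each $U=Z\times U_p$ a $p$-elementary group. The function $z\circ\Ind_U^\Gamma$ is a torsion element of $\Det(W[U]^\times)=\prod_\lambda\Det(W[U_p]^\times)$. By (K2) it is trivial on $S_p(U)$, which is an ideal of $R_U$ containing $\chi|_U$. Thus $z(\chi)^M=1$, and so $z(\chi)=1$.

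Conversely, degrees and determinants embed $R_\Gamma/S_p(\Gamma)$ in a product of groups $\ZZ\times\widehat{Z_p}$. The group of roots of unity is divisible. So, if $z$ is trivial on $S_p(\Gamma)$, it is a product of functions
\[ \chi\mapsto(\eta\eta')^{\chi_\lambda(1)}{\det}_{\chi_\lambda}(g),\]
with $g\in Z_p$, $\eta\in\mu_{p^\infty}$ and $\eta'$ of order prime to $p$. Omitting $\eta$ gives $\Det(1-e_\lambda+\eta'ge_\lambda)$, where $e_\lambda\in W[Z]$ is the idempotent of $\lambda$. The product of the remaining factors $\eta^{\chi_\lambda(1)}$ is therefore equivariant under inertia. It also takes equal values on characters that are conjugate under inertia. Its values thus lie in $\mu_{p^\infty}\cap W=\{1\}$, and (K1) gives $\delta(z)=0$.
\end{proof}

Now let $|\Gamma|=N=p^n>1$ and let $\epsilon$ be rational with $0\le\epsilon\le N^{-4}$. Since $J^k\subseteq p^{\lfloor k/N\rfloor}\ZZ_p[\Gamma]$, the set
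\[ \cU:=1+\sum_{k\ge1}p^{-k\epsilon}J^k\ZZ_p^c\]
is a group, on which the logarithmic and binomial series converge. The coefficients of its elements have valuation at least $-N\epsilon$, and their determinants are principal units.

Descent of determinants from ramified coefficient rings is discussed in \cite{IV,Sn}. We need a version that permits denominators.

\begin{prop}\label{descent}
Let $x$ be a finite product of elements $1+\sum_g\beta_g(g-1)$ of $\QQ_p^c[\Gamma]$ with all $\val(\beta_g)\ge-\epsilon$. If $\Det(x)\in\zeta(\QQ_p[\Gamma])$, then $\Det(x)\in\Det(\ZZ_p[\Gamma]^\times)$.
\end{prop}
\begin{proof}
Since $\chi(\ell(x))=\log\Det_\chi(x)$, the map $\ell$ is additive on $\cU$, and $\ell(x)\in\QQ_p[\mathcal C]$.

\emph{Step 1: we express $\ell(x)$ by Witt vectors.} For $\tilde x=1+\sum_gX_g(g-1)$, write
\[ (1-p^{-1}\varphi\Psi)\ell(\tilde x)=\sum_{\mathbf k}X^{\mathbf k}\sum_{1\ne g\in\mathcal C}L_{\mathbf k,g}(g-1).\]
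Then $L_{\mathbf k,g}\in\ZZ_p$ by (K3). If $X^{\mathbf k}$ has degree $k$, the logarithmic series also gives $\val(L_{\mathbf k,g})\ge\lfloor k/(pN)\rfloor-\log_pk$. Since $\Psi^n$ kills each $g-1$, we can invert $1-p^{-1}\varphi\Psi$ and specialise to obtain
\begin{equation}\label{witt}
\ell(x)=\sum_{1\ne g\in\mathcal C}\ \sum_{j<n}p^{-j}w_j(B_g)\,(g^{p^j}-1).
\end{equation}
Here $w_j$ is the $j$-th ghost component, and $B_g$ is the sum of the Witt vectors $L_{\mathbf k,g}[\beta^{\mathbf k}]\in\mathbf W_n(\QQ_p^c)$ over all $\mathbf k$ and all factors of $x$.

To bound this sum, write $k=pNt$. If $t\ge N^2-1$, the ghost components of $L_{\mathbf k,g}[\beta^{\mathbf k}]$ have valuation at least
\[ t-n-2-\log_pt-t/N^2\ \ge\ t/2-n-2\ \ge\ n.\]
Hence the sum converges and these terms are integral. If $t<N^2-1$, then $\val(\beta^{\mathbf k})\ge-p\rho/N$, where $\rho:=1-N^{-2}$. If $g$ has order $p^i$, only the truncation of $B_g$ to length $i$ matters in \eqref{witt}, and we conclude that
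\begin{equation}\label{bound}
B_g\in[p^{-\rho/p^{i-1}}]\,\mathbf W_i(\ZZ_p^c).
\end{equation}

\emph{Step 2: we make the $B_g$ rational.} We treat the classes $g$ in decreasing order of $p^i$. Suppose that $B_{g'}\in\ZZ_p$ for all $g'$ of larger order. The coefficient of $g$ in \eqref{witt} then shows that $b_g:=w_0(B_g)$ lies in $\QQ_p$. By \eqref{bound} its valuation exceeds $-1$, so $b_g\in\ZZ_p$. Write $B_g=b_g+\mathbf V(B')$, with $\mathbf V$ the Verschiebung. Replace $B_g$ by $b_g$ and, if $i>1$, add $B'$ to $B_{g^p}$. This preserves \eqref{witt} and \eqref{bound}, because $w_j\mathbf V=pw_{j-1}$ and $[\lambda]\mathbf V(B')=\mathbf V([\lambda^p]B')$.

At the end we have $(1-p^{-1}\Psi)\ell(x)=\sum b_g(g-1)\in\ZZ_p[\mathcal C]$. By (K3) with $q=p^N$, there is $x'\in1+JW_q$ with $\ell(x')=\ell(x)$. So $z:=xx'^{-1}\in\cU$ has a determinant that is torsion and equivariant under inertia.

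\emph{Step 3: we show that $\Det(z)\in\Det(\Gamma)$,} adapting Wall's congruence \cite{W}. For $U\le\Gamma$, let $D_U$ be the determinant of $z$ on the right $\QQ_p^c[U^{\ab}]$-module $\QQ_p^c[\Gamma/[U,U]]$. Thus $\lambda(D_U)=\Det_{\Ind\lambda}(z)$ for linear $\lambda$. The coefficients of $D_U$ lie in $W[1/p]$ and have valuation at least $-N^2\epsilon>-1$, so they are integral. By (K2), $D_U\in U^{\ab}$.

Expanding the determinant gives
\[ D_U=\sum_f\pm\Bigl(\prod_{t\in\Gamma/U}z_{f(t)t^{-1}}\Bigr)\nu_U(f).\]
Here $f$ runs over the permutations of $\Gamma$ that commute with right multiplication by $U$, and the sign is that of $f$ on $\Gamma/U$. If $f(t_i)=t_{i'}u_i$ on coset representatives, then $\nu_U(f)=\prod u_i\in U^{\ab}$.

Let $U$ have index $p$ in $U'$. Then $U'/U$ acts on the $f$ by conjugation with right translations. This action fixes the sign and the monomial, and conjugates $\nu_U(f)$. Its fixed points are the $f$ that occur in $D_{U'}$. For these the sign is unchanged, the monomial is raised to the power $p$, and $\nu_U(f)=\Ver\nu_{U'}(f)$. So the coefficient in $D_U$ of a $U'$-invariant element $h$ satisfies
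\[ (D_U)_h\equiv\Bigl(\sum_{\Ver g=h}(D_{U'})_g\Bigr)^p\pmod p,\]
as integer polynomials of degree at most $N$ in the $z_g$. For our $z$ the congruence therefore holds modulo $\fm$. Taking $h=\Ver D_{U'}$ gives $D_U=\Ver D_{U'}$.

Hence $D_U=\Ver D_\Gamma$ for all $U$. As $\Gamma$ is monomial of odd order, $\Det(z)=\Det(D_\Gamma)$. Now apply (K1).
\end{proof}

\section{Results for weakly ramified extensions of odd degree}
Let $E/F$ be a weakly ramified Galois extension of $p$-adic fields of odd degree. Let $\FF_q$ be the residue field of $F$, and $e$ the prime-to-$p$ part of the ramification index of $E/F$. Fix a uniformiser $\pi$ of $F$, with $\pi=p$ if $F/\QQ_p$ is unramified, and let $\varpi^e=\pi$.

For a suitable odd $n\ge3$, with $Q:=q^n=p^d\equiv1\pmod e$, the field $T:=F(\mu_{Q-1},\varpi)$ contains the maximal tame subextension of $E/F$. One has $H:=\Gal(T/F)=C\rtimes\langle\phi\rangle$, where $C$ is the inertia group and $\phi$ is the Frobenius that fixes $\varpi$. Let $\xi$ be the character by which $C$ acts on $\varpi$, and set $\langle\chi\rangle=\sum_{|i|<e/2}i\langle\chi|_C,\xi^i\rangle$.

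Let $b_0$ generate a normal basis of $W_Q/W_q$. Then $b:=b_0e^{-1}\sum_{|i|<e/2}\varpi^i$ generates $\cA_{T/F}=\varpi^{(1-e)/2}\cO_T$ over $\cO_F[H]$, and
\begin{equation}\label{tame}
(b|\chi)=\Det_\chi(\rho_0)\,\varpi^{\langle\chi\rangle},\qquad \rho_0:=\sum_{j<n}\phi^j(b_0)\phi^{-j}\in W_Q[H]^\times.
\end{equation}
For the rest of this section $E/F$ is wildly ramified, so that $p$ is odd.

\subsection{Explicit resolvents}
Let $x-x^Q=1/\varpi$ and $\tilde E:=T(x)$. Then $\tilde E/T$ is totally ramified of degree $Q$, with uniformiser $1/x$. The reduction to a split extension in the next lemma is in the spirit of \cite{J}.

\begin{lemma}\label{standard}\
\begin{itemize}
\item[(i)] $\tilde E/T$ is Galois with group $P=\{g_u:u\in\FF_Q\}$, where $g_u(x)\equiv x+[u]$ modulo $\fm$. The reciprocity map kills $\varpi$ and sends $1+y\varpi$ to $g_{-\bar y}$ for $y\in\cO_T$.
\item[(ii)] $\tilde E/F$ is Galois and weakly ramified with group $P\rtimes H$, where $H$ fixes $\varpi x$.
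\item[(iii)] After replacing $n$ by $pn$, one has $E\subseteq\tilde E$ and $\Tr_{\tilde E/E}\cA_{\tilde E/F}=\cA_{E/F}$.
\end{itemize}
\end{lemma}
\begin{proof}
The substitution $X=x+Y$ turns $X-X^Q-1/\varpi-y$ into a polynomial congruent to $Y-Y^Q-y$ modulo $\fm$. For $y=0$, Hensel's lemma gives the first claim. In general it gives a root $x'\equiv x+[a]$ in the maximal unramified extension of $\tilde E$, with $a-a^Q=\bar y$. This root is fixed by the product of $g_{\bar y}$ and the Frobenius of $\tilde E$. So the norm $\varpi/(1+y\varpi)$ of the uniformiser $-1/x'$ has Artin symbol $g_{\bar y}$. This proves (i).

The element $\varpi x$ is a root of $X-\varpi^{1-Q}X^Q-1\in F[X]$, which is irreducible over $T$ and splits in $\tilde E$. Also $g_u(1/x)-1/x$ has the valuation of $x^{-2}$ for $u\ne0$. This proves (ii).

By (i), $\tilde E$ is the class field of $\varpi^{\ZZ}\mu_{Q-1}(1+\varpi^2\cO_T)$. The extension $ET/T$ is elementary abelian of conductor $\varpi^2$. After unramified base change of degree $p$, the element $\varpi$ becomes a norm, which gives the inclusion in (iii). Finally $\cA_{\tilde E/F}=\cA_{\tilde E/E}\cA_{E/F}$. By Hilbert's formula, half the exponent of the different of $\tilde E/E$ is less than the ramification index, so $\Tr\cA_{\tilde E/E}=\cO_E$.
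\end{proof}

Put $\zeta=\psi_{\QQ_p}(1/p)$, and let $\gamma^{p-1}=-p$ with $\gamma\equiv\zeta-1$ modulo $\gamma^2$. The characters of $P$ are $\theta_c(g_u)=\zeta^{\Tr(cu)}$ for $c\in\FF_Q$, where $\Tr$ is the trace to $\FF_p$. Set $\kappa_j:=\gamma^{p^j-1}/p^j\in\ZZ_p$, so that $\kappa_0=1$, $\kappa_1=-1$ and $\kappa_2=p^{p-1}$. Indices $i$ are taken modulo $d$, and $x_i:=x^{p^i}$ for $0\le i<d$.

\begin{lemma}\label{system}
There are unique elements $X_i\equiv x_i$ modulo $\fm$ such that
\[ \sum_{j\ge0}\kappa_jX_{i-j}^{p^j}=\begin{cases}1/\varpi&\text{if }i=0,\\ -p^{p-1}/\varpi^p&\text{if }i=1,\\ 0&\text{otherwise.}\end{cases}\]
They lie in $\QQ_p(x)$.
\end{lemma}
\begin{proof}
Put $X_i=x_i+Y_i$. We have $\val(x_i)\ge-1/p$, and $\val(x_i)\ge-1/p^2$ if $i\ne d-1$. We reduce each term, as a polynomial in the $Y_i$, modulo $\fm$.

The terms $j=0,1$ give $Y_i-Y_{i-1}^p$, plus $1/\varpi$ if $i=0$. For $j\ge3$, all coefficients have valuation at least $(p^{j-1}-1)/(p-1)-j$, which is positive and tends to infinity. For $j=2$ and $0<k<p^2$, the coefficient of $Y^k$ has valuation at least $p-(p^2-k)/p>0$, and the leading coefficient is $p^{p-1}$. The constant term lies in $\fm$ unless $i=1$. In that case it is $p^{p-1}(x-1/\varpi)^p\equiv-p^{p-1}/\varpi^p$.

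The system thus reduces to $Y_i-Y_{i-1}^p=0$, and Hensel's lemma applies.
\end{proof}

For $s\in W_Q$, the Artin-Hasse series $\AH(s,Z)=\exp\bigl(\sum_j\varphi^j(s)Z^{p^j}/p^j\bigr)$ lies in $1+sZ+Z^2W_Q[[Z]]$, and $\AH(s[c],Z)=\AH(s,[c]Z)$. Since $\val(\gamma X_i)>0$, we obtain a $\ZZ_p$-linear map
\[ \cE:W_Q\to1+\fm,\qquad \cE(s):=\prod_{i}\AH(\varphi^is,\gamma X_i).\]
The definition and Lemma \ref{system} give
\begin{equation}\label{log}
\val(\cE(s)-1)\ge\frac1{p-1}-\frac{\val(\varpi)}p,\qquad \log\cE(s)=\gamma\Bigl(\frac s\varpi-\frac{p^{p-1}\varphi(s)}{\varpi^p}\Bigr).
\end{equation}

\begin{lemma}\label{resolvend}
For $\nu\in W_Q$ there is an element $r_\nu$ of $\tilde E[P]$, with coefficients in $\cA_{\tilde E/T}=x^{Q-1}\cO_{\tilde E}$, such that:
\begin{itemize}
\item[(i)] $\theta_c(\omega r_\nu)=\cE(\omega(\nu[c]))$ for all $c$ and all $\omega\in\Omega_{\QQ_p}$ that fix $x$;
\item[(ii)] $g_u(r_\nu)=r_\nu\, g_{\bar\nu u}$ for all $u$;
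\item[(iii)] $r_1$ is the resolvend of an $H$-invariant generator $\beta$ of $\cA_{\tilde E/T}$ over $\cO_T[P]$.
\end{itemize}
\end{lemma}
\begin{proof}
The Gauss sum $\mathfrak g=\sum_{u\ne0}[u]^{-1}\zeta^{\Tr u}$ is congruent to $-\gamma$ modulo $\gamma^2$ and transforms like $\gamma$ under $\Omega_{\QQ_p}$. So $\gamma/\mathfrak g\in\ZZ_p^\times$. As in \cite{R}, put
\[ t_i:=(\gamma/\mathfrak g)\sum_{u\ne0}[u]^{-p^i}g_u\in W_Q[P].\]
Then $\theta_c(t_i)=\gamma[c]^{p^i}$, $t_i^p=-pt_{i+1}$ and $\varphi(t_i)=t_{i+1}$. Set $z_i=t_iX_i$ and $r_\nu:=\prod_i\AH(\varphi^i\nu,z_i)$. Claim (i) follows at once.

We have $z_i^p=-(pX_i^p/X_{i+1})z_{i+1}\in\cO_{\tilde E}z_{i+1}$. Hence the $\cO_{\tilde E}$-span of the monomials $\prod z_i^{a_i}$, with $0\le a_i<p$, is a closed ring. It contains $r_\nu$, and the coefficients of its elements lie in $\prod_iX_i^{p-1}\cO_{\tilde E}=x^{Q-1}\cO_{\tilde E}$.

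Extend $g_u$ so that it fixes $\gamma$. Since $g_u(X_i)\equiv X_i+[u]^{p^i}$ modulo $\fm$, we have
\[ g_u(\cE(s))/\cE(s)\equiv1+\gamma\sum_i\varphi^i(s[u])\equiv\zeta^{\Tr(\bar su)}\pmod{\gamma\fm}.\]
Both ends have logarithm zero, by \eqref{log}. As $\log$ is injective on $1+\gamma\fm$, they are equal. This proves (ii).

By (ii), $r_1=r(\beta)$ with $\beta=Q^{-1}\sum_c\cE([c])$. Since $\cE([c])\cE([-c])=1$, we have $r_1\bar r_1=1$. So $\cO_T[P]\beta$ is a self-dual sublattice of the self-dual lattice $\cA_{\tilde E/T}$, and the two coincide.

Finally, extend $h\in H$ to $\QQ_p^c$. Write $h(\varpi)=[k]\varpi$ and $h(\gamma)=[a]\gamma$, with $a\in\FF_p^\times$. Uniqueness in Lemma \ref{system} gives $h(X_i)=[k]^{-p^i}X_i$. So $h(\cE([c]))=\cE([a\,h(c)/k])$, and $h$ fixes $\beta$.
\end{proof}

For a character $\chi$ of $P\rtimes H$, we define
\[ s(\chi):=\sum_c\langle\chi|_P,\theta_c\rangle[c]\in W_Q.\]
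With $h$ as above, $hg_uh^{-1}=g_{k\,h(u)}$. So $H$ permutes the $\theta_c$ as it permutes the elements $[c]/\varpi$, and hence $s(\chi)/\varpi\in F$. It follows that $s(\chi)=0$ if $e>1$, and that $s(\chi)\in W_q$ if $e=1$.

\begin{prop}\label{formula}
The ideal $\cA_{E/F}$ has a generator $a$ such that, for all characters $\chi$ of $\Gal(E/F)$,
\[ (a|\chi)=(b|\chi|_H)\,\Det_\chi(r_1)=(b|\chi|_H)\,\cE(s(\chi)).\]
Moreover $\cE(s(\cdot))^p$ is the determinant of a unit of $\cO_F[P]$.
\end{prop}
\begin{proof}
As $\cA_{\tilde E/F}=\bigoplus_u\cA_{T/F}\,g_u(\beta)$ and $H$ fixes $\beta$, the element $b\beta$ generates $\cA_{\tilde E/F}$. Its resolvend is $r(b)r_1$. Take $a=\Tr_{\tilde E/E}(b\beta)$.

For the last claim we may assume that $e=1$, so that $H$ fixes $x$. Choose $\nu$ with $\Tr_{W_Q/W_q}\nu=1$. By Lemma \ref{resolvend}(ii), the coefficients of $r_{p\nu}$ lie in $T\cap x^{Q-1}\cO_{\tilde E}=\cO_T$. So $\prod_{h\in H}h(r_{p\nu})$ lies in $\cO_F[P]$, and is a unit because its augmentation is $1$. By Lemma \ref{resolvend}(i), its determinant is $\cE(p\,s(\cdot))$.
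\end{proof}

\subsection{Comparison with Galois-Gauss sums}
\begin{prop}\label{ac}
One has $\fa_{E/F}=\fc_{E/F}$.
\end{prop}
\begin{proof}
We must show that $A_a\sim\bc$. By inflation we may take $E=\tilde E$ and $\Gamma=P\rtimes H$. Write $\chi^t$ for the inflation of $\chi|_H$ to $\Gamma$. Choose a generator $\alpha$ of $(\pi\cD_F)^{-1}$ with $\psi_F(e\alpha y)=\zeta^{\Tr\bar y}$ for $y\in\cO_F$.

An irreducible $\chi$ with $\chi\ne\chi^t$ has the form $\Ind_{PH_c}^\Gamma(\theta\lambda)$. Here $c\ne0$, the group $H_c$ is the stabiliser of $\varpi_c:=\varpi/[c]$, the character $\theta$ extends $\theta_c$ trivially on $H_c$, and $\lambda$ is a character of $H_c$. Then $\chi^t=\Ind\lambda$. The field $T$ is unramified over $F_c:=F(\varpi_c)$, so $\lambda$ is linear and unramified.

As $\varpi_c$ is the norm of $-1/([c]x)$ from $\tilde E^{H_c}$, we have $\theta(\varpi_c)=1$. For $y\in\cO_{F_c}$, Lemma \ref{standard}(i) and the norm from $T$ to $F_c$ give $\theta(1+y\varpi_c)=\zeta^{-\Tr\bar y}$. Also $\psi_{F_c}(\alpha y)=\zeta^{\Tr\bar y}$. We take $g=\alpha/\varpi_c$ in the Gauss sum and sum over the units $[k](1+y\varpi_c)$. Only $k=1$ contributes, and so
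\[ \tau(F_c,\theta)=q_c\,\theta(\alpha)\,\psi_{F_c}(\alpha/\varpi_c)=q_c\,{\det}_{\chi-\chi^t}(\alpha)\,\psi_F(\alpha s(\chi)/\varpi),\]
where $q_c$ is the order of the residue field of $F_c$. Inductivity gives $\tau(\chi-\chi^t)=\lambda(\varpi_c)^{-2}\tau(F_c,\theta)$ and $y(\chi-\chi^t)=-\lambda(\varpi_c)^{-1}$. Hence
\[ \tau'(\chi-\chi^t)=y(\chi-\chi^t)\,\tau(F_c,\theta).\]

Now $\chi\mapsto\det_{\chi-\chi^t}(\alpha)$ lies in $\Det(\Gamma)$. Also $q_{2c}=q_c$ and $s(\psi_2\chi)=[2]s(\chi)$. As $T/F$ is tame, the functions $A_b(\chi|_H)$ and $\bc(\chi^t)$ of $\chi$ are $\sim1$. Proposition \ref{formula} therefore gives
\begin{equation}\label{ratio}
\frac{A_a}{\bc}\sim\frac{\Det\bigl(\prod_\omega\omega r_1\bigr)}{\psi_F\bigl(([2]-1)\alpha s(\cdot)/\varpi\bigr)},
\end{equation}
with $\omega$ in a transversal of $\Omega_{\QQ_p}/\Omega_F$.

If $e>1$, then $s=0$ and the right side is $1$. So let $e=1$. Since $\Det_\chi(g_u)=\zeta^{\Tr(u\overline{s(\chi)})}$, every additive character of $\FF_q$, composed with $s$ modulo $p$, lies in $\Det(P)$.

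Suppose that $F/\QQ_p$ is ramified. Then $\pi^2\mid p$, so the denominator of \eqref{ratio} is such a function. Put $T_0=W_Q[1/p]$ and let $z=\prod\omega r_1$, over a transversal of $\Omega_{T_0}/\Omega_T$. The group $\Omega_{T_0}$ acts on $z$ through the transfer, which corresponds to $T_0^\times\subset T^\times\to P$. By Lemma \ref{standard}(i) this map kills $W_Q^\times$, so $z\in W[1/p][P]$. The coefficients of $z$ have valuation at least
\[ [T:T_0]\val(x^{Q-1})=-(1-1/Q)>-1.\]
They are thus integral, and $z$ is a unit as its augmentation is $1$. The numerator of \eqref{ratio} is the determinant of a product of conjugates of $z$, so it is $\sim1$.

Suppose that $F/\QQ_p$ is unramified, so that $\varpi=p$, and take $\alpha=1/p$. As transversal use powers of a Frobenius element that fixes $x$. With $S(\chi)=\Tr_{F/\QQ_p}s(\chi)$, the numerator is $\cE(1)^{S(\chi)}$ by Lemma \ref{resolvend}(i). By \eqref{log}, $\log\cE(1)=0$. So the right side of \eqref{ratio} is $\eta^{S(\chi)}$ for some $\eta\in\mu_{p^\infty}$. Take $c\in\FF_q$ of non-zero trace to $\FF_p$ and evaluate at the corresponding linear character, of order $p$. By \eqref{def}, $\eta$ lies in a tame extension of $\QQ_p$. Hence $\eta^p=1$, and $\eta^{S(\cdot)}\in\Det(P)$.
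\end{proof}

\subsection{Proof of Theorem \ref{A}}
Claim (i) follows from \eqref{decomp} and Propositions \ref{ac} and \ref{order}.

For claim (ii), we now write $\Gamma,I,P,\sigma$ for $G_w,I_w,P_w,\sigma_w$, and put $f=|\Gamma/I|$. By \cite[Chap. IV, Prop. 9]{S}, $I/P$ acts freely on the non-trivial elements of $P$. An automorphism of $P$ has a non-trivial fixed point on $P$ if and only if it has one on $\widehat P$. Hence the stabiliser in $\Gamma/P$ of a non-trivial element of $P$ or $\widehat P$ embeds in the cyclic group $\Gamma/I$, and has order dividing $t_v$.

\emph{The order divides $t_v$.} Let $C$ be a complement to $P$ in $I$, with idempotent $e_C$. By the Frattini argument we may assume that $\sigma$ normalises $C$. Then $\bc$ has the same class as
\[ \bc':=\bc\cdot\Det(1-e_C+\sigma e_C):\ \chi\mapsto\det(\sigma\mid V_\chi^C/V_\chi^I).\]
This function is $1$ on tame characters. Any other irreducible $\chi$ is induced from a linear character $\theta$ of the stabiliser $\Gamma_\theta$ of a non-trivial character of $P$. Let $l$ span the corresponding line, and put $k=[\Gamma:C\Gamma_\theta]$. The vectors $\sigma^ie_Cl$, for $0\le i<k$, form a basis of $V_\chi^C$. As $k$ is odd, $\bc'(\chi)=\theta(g)$, where $g\in\Gamma_\theta$ and $\sigma^k\in Cg$. So $\bc'^{\,pt_v}=1$.

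On the other hand $\bc^f=1$. A Sylow $p$-subgroup of $\Gamma$ centralises a non-trivial element of $P$, so $f$ and $t_v$ have the same $p$-part. Thus $t_v\,\delta(\bc)=0$.

\emph{The order is a multiple of $t_v$.} Let $1\ne u\in P$, and let $h$ generate $C_\Gamma(u)/P$, of order $t$. The group $U=\langle u,h\rangle$ is abelian, and $L_w/L_w^U$ has residue degree $t$. By inductivity of $y$, the restriction of $\delta(\bc)$ to $U$ is the class of the function $\bc$ for $L_w/L_w^U$.

Choose $\theta\in\widehat U$ of order $p^k$ with $\theta(u)\ne1$. Let $\lambda\lambda'$ be an unramified character of $U$ of order $t$, with $p$-part $\lambda$. Both $(1-\theta)(\lambda-1)$ and $p^k(1-\theta)\lambda'$ lie in $S_p(U)$. The values of $\bc$ on them have the orders of $\lambda$ and $\lambda'$. By Proposition \ref{order}, $t$ divides the order of $\delta(\bc)$. The rest of (ii) follows from \eqref{decomp} and Remark \ref{realise}, applied with $G=\Gamma$.

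For claim (iii), each $\fa_{L/K}$ lies in the stated finite group by \eqref{decomp} and Proposition \ref{ac}. Conversely, take $P$ and $\sigma$ as in the claim. Form $\tilde E/F$ with $F/\QQ_p$ unramified, $q\ge|P|$, $e=1$ and $n$ a multiple of the order of $\sigma$. The $\FF_p[\langle\phi\rangle]$-module $\FF_Q$ is free of rank $\log_pq$. So there is a homomorphism $\Gal(\tilde E/F)\to G$ that maps inertia onto $P$ and $\phi$ to $\sigma^{-1}$. By Remark \ref{realise}, every finite sum of the stated generators occurs. \qed

\begin{remark}
The global order can be smaller than the local ones. Let $G$ be non-abelian of order $p^3$ and exponent $p$. Suppose there is one wild place, with $I_w$ central and $|G_w|=p^2$. Then $t_v=p$, but $\bc_v=\Det(\sigma_w^{-1})$ on $R_G$ and so $\fa_{L/K}=0$.
\end{remark}

\section{Results beyond weak ramification}
In this section we prove Theorem \ref{B}. Let $E/F$ be a Galois extension of $p$-adic fields, with group $\Gamma$ of order $N=p^n>1$ and $p$ odd.

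\begin{lemma}\label{any}
If $\cL=\cO_F[\Gamma]a$ is self-dual, then $(2N/p)\,\fa(\cL)=0$. Any two models give the same element.
\end{lemma}
\begin{proof}
Self-duality means that $r(a)\overline{r(a)}\in\cO_F[\Gamma]^\times$. Also $\tau'(\chi+\bar\chi)$ is unchanged by $\psi_2$. So, for $z$ as in \eqref{def}, the function $z(\chi)z(\bar\chi)$ lies in $\Det(\ZZ_p[\Gamma]^\times)$ by (K1). Now $z(\chi)$ and $z(\bar\chi)$ are conjugate in the totally ramified field $\QQ_p(\chi)$. They are therefore units, and congruent modulo $\fm$. If we scale $z$ so that it is $1$ on the trivial character, we get $z(\chi)^2\equiv1$ for all $\chi$. Thus $2\fa(\cL)$ is torsion of $p$-power order. By Kuang's refinement of a theorem of Ullom \cite[Th. 3.1]{K}, the torsion subgroup has exponent dividing $(p-1)N/p$. This proves the first claim.

Let $\cL$ and $\cL'$ be models, with a common $\lambda$. By duality, $\lambda\cA_{E/F}$ lies in both. Hence $\lambda^4\cL'\subseteq\lambda^2\cL\subseteq\cL'$. The modules $\cL'/\lambda^2\cL$ and $\cL/\lambda^2\cL$ are cohomologically trivial and killed by $p$, so they are free over $\FF_p[\Gamma]$. They have the same order, because both lattices are self-dual. So they are isomorphic, and $[\cL,{\rm id},\cL']=0$.
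\end{proof}

\begin{prop}\label{slight}
Suppose that $\epsilon:=\val(\cD_{E/F})\le N^{-4}$. Then a model $\cL$ exists. The function $z(\chi)=\tau'(\chi-\psi_2\chi)$ lies in $\zeta(\QQ[\Gamma])^\times$, has order dividing $2\exp(\Gamma)$, and satisfies $\fa(\cL)=\delta(z)$.
\end{prop}
\begin{proof}
Choose $\beta\in\cD_{E/F}^{-1}$ of trace $1$. Then $r:=r(\beta)=1+\sum_gg(\beta)(g^{-1}-1)$ lies in $\cU$, and $r\bar r\in F[\Gamma]$. Put $a=(r\bar r)^{-1/2}\beta$. Then $r(a)=(r\bar r)^{-1/2}r\in\cU$ and $r(a)\overline{r(a)}=1$. So $\cL=\cO_F[\Gamma]a$ is self-dual and $\val(a)\ge-N\epsilon$. It is a model, with $\lambda$ a generator of the discriminant of $E/F$.

We claim that $\Ver:\Omega_{\QQ_p}\to\Gamma^{\ab}$ is unramified. Let $M$ be the field it cuts out. Put $x_0=\prod_\omega\omega r\in\cU$, over a transversal of $\Omega_{\QQ_p}/\Omega_F$. The group $\Omega_{\QQ_p}$ acts on the image of $x_0$ in $\QQ_p^c[\Gamma^{\ab}]$ as multiplication by $\Ver$. The coefficients of this image sum to $1$. So $1=\Tr_{M/\QQ_p}(m)$ for some $m$ with $\val(m)\ge-N\epsilon>-1/3$. If $M$ were ramified, Hilbert's formula would give $\val(\cD_M)\ge2-2/p\ge4/3$. Then $m\in p\cD_M^{-1}$ and $\Tr(m)\in p\ZZ_p$, a contradiction.

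As in \S\ref{elements}, there is now $u\in1+JW$ with $\Det(x_0u)\in\zeta(\QQ_p[\Gamma])$. By Proposition \ref{descent}, $\cN(\beta|\cdot)=\Det(u')$ for some $u'\in1+JW$. Next, $\cN(a|\chi)$ is a principal unit with square $\cN(\beta|\chi-\bar\chi)$. Hence
\[ \cN(a|\cdot)=\Det\bigl((u'\bar u'^{-1})^{1/2}\bigr)\sim1,\qquad\text{that is,}\qquad A_a\sim z.\]

The claim also shows that each $\det_\chi$ is trivial on $\ZZ_p^\times$. By \eqref{galois}, $\tau$ is $\Omega_\QQ$-equivariant. So $\tau(\chi)$ and $\tau(\psi_2\chi)$ are conjugate in $\QQ(\mu_{\exp(\Gamma)})$, a field with one prime above $p$. Their quotient is a unit with all archimedean absolute values $1$. It is therefore a root of unity in that field, as is $\bc(\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Claim (i) follows from Lemma \ref{any}. Claim (ii) follows from that lemma and Propositions \ref{ac}, \ref{slight} and \ref{order}.

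For (iii), by Remark \ref{realise} it is enough to give a local example. Let $F=\QQ_p(\pi)$ with $\pi^h=p$. Let $E$ be generated by a root of $X^p-X-\pi^{-2}$ and by the unramified extension of degree $f=p^i>1$. For large $h$, the extension $E/F$ is abelian of type $(p,f)$, its ramified characters have conductor $\pi^3$, and Proposition \ref{slight} applies.

Let $\theta$ be ramified of order $p$, and let $\lambda$ be unramified of order $f$. Then $\chi=(\theta-1)(\lambda-1)$ lies in $S_p(\Gamma)$, with $\tau(\chi)=\lambda(\sigma)^{-3}$ and $y(\chi)=\lambda(\sigma)^{-1}$. Hence
\[ z(\chi)=\lambda(\sigma)^2,\qquad \bc(\chi)=\lambda(\sigma).\]
By Proposition \ref{order}, $\fa(\cL)\ne\fc_{E/F}$, and $f$ divides the order of $\fa(\cL)$.

Finally, $\tau(\theta)\in\QQ(\mu_p)$ is a root of unity times the cube of the quadratic Gauss sum. So the value of $z$ on $p(\theta-1)\in S_p(\Gamma)$ is the Legendre symbol $(\frac2p)$. If this is $-1$, then the order is $2f=2\exp(\Gamma)=2|\Gamma|/p$.
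\end{proof}

\section{Results over the ring of integers of the base field}
In this section we prove Theorem \ref{C}. We now write $\delta$ for the boundary map to $K_0(\cO_K[G],K^c[G])$. By the long exact sequences of relative $K$-theory, $\delta(z)$ lies in the subgroup
\[ K_0(\cO_K[G],K[G])=\bigoplus_vK_0(\cO_{K_v}[G],K_v[G])\]
if and only if $z\in\zeta(K[G])^\times$.

Let $\alpha$ generate a normal basis of $L/K$, and let $a_v$ generate $\cA_{L_w/K_v}$. Then $\Delta_{L/K}-\delta((\alpha|\cdot))$ lies in this subgroup, with $v$-component $\delta_v\bigl((a_v|\cdot)/(\alpha|\cdot)\bigr)$. An element of $\Omega_K$ with image $g\in G$ multiplies $(\alpha|\cdot)$ by $\Det(g)$. So $m\Delta_{L/K}$ lies in the subgroup if and only if the exponent of $G^{\ab}$ divides $m$. In that case
\[ m\Delta_{L/K}=\sum_v\delta_v\bigl((a_v|\cdot)^m\bigr).\]

\begin{proof}[Proof of claims (i) and (ii)]
By \eqref{tame} and Proposition \ref{formula}, pushed forward to $G$, we may take
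\begin{equation}\label{local}
(a_v|\chi)=\Det_\chi(\rho_0)\,\varpi^{\langle\chi\rangle_v}\,\cE(s(\chi)),
\end{equation}
where the last factor is $1$ unless $v$ is wild with $e_v=1$. Frobenius multiplies $\Det(\rho_0)$ by an element of $\Det(G)$. So $\Det(\rho_0)^m\in\Det(\cO_{K_v}[G]^\times)$ by (K1). The same holds for $\cE(s(\cdot))^m$ by Proposition \ref{formula}. Finally $\det_\chi$ restricts to $\xi_w^{\langle\chi\rangle_v}$ on $C_w$, so $e_v$ divides $m\langle\chi\rangle_v$. This proves (i).

In (ii), every $e_v$ is $1$ and $p$ divides the exponent of $G^{\ab}$. So this exponent kills $\Delta_{L/K}$, and we saw above that no smaller positive integer does.
\end{proof}

\begin{proof}[Proof of claim (iii)]
We use complex conjugation, following Brinkhuis \cite{Br}. Let $m$ be the exponent of $G^{\ab}$. By (ii), $m$ kills the class. Suppose that $j=m/p$ does too. We show that we are in the exceptional case. A $p$-group with cyclic abelianisation is cyclic, so by passing to $G^{\ab}$ we may assume that $G$ is abelian.

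Write $j\Delta_{L/K}=\delta(z)$. Then $z\in r(\alpha)^jK[G]^\times\subset L[G]$ and $z^p\in\cO_K[G]^\times$. Also $z\in r(a_v)^j\cO_{K_v}[G]^\times$ for each $v$. Put $\eta=z/\bar z$. As $L$ is totally real, each $\chi(\eta)$ is the quotient of a unit in a CM field by its complex conjugate, and so is a root of unity. An element $g$ of $G$, acting on coefficients, multiplies $\eta$ by $g^{2j}$.

Suppose that $p\mid j$. By \eqref{local} and Proposition \ref{formula}, $\eta$ is integral above $p$. It is integral elsewhere because it has finite order. Since $\eta\bar\eta=1$, its coefficients are totally real algebraic integers whose squares sum to $1$. So $\eta\in\pm G$ and $g^{2j}=1$ for all $g$, a contradiction.

Thus $m=p$ and $j=1$. Let $\chi\ne1$. The group $\Omega_{K(\mu_p)}$ acts on $\chi(\eta)$ through $\chi^2$, so $\chi(\eta)\notin\mu_p$. For each $v\mid p$, the formulas \eqref{local} and \eqref{log} give
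\[ \val(\chi(\eta)-1)\ \ge\ \frac1{p-1}-\frac{\val(\pi_v)}p\ \ge\ \frac1{p(p-1)}.\]
Hence $\chi(\eta)$ has order $p^2$, and both inequalities are equalities. So $p$ is unramified in $K$, and the field cut out by each $\chi$ lies in $K(\mu_{p^2})$.

Conversely, in the exceptional case $\cA_{L/K}=\cO_K\otimes_\ZZ\cA_{L_0/\QQ}$, where $L_0\subset\QQ(\mu_{p^2})$ has degree $p$. This module is free, because $\cA_{L_0/\QQ}$ is free over $\ZZ[G]$ by \cite{E1}.
\end{proof}

\end{document}
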